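\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sL{\mathscr{L}}
\newcommand\sM{\mathscr{M}}
\newcommand\sP{\mathscr{P}}
\newcommand\tE{\widetilde{\mathscr{E}}}
\newcommand\tM{\widetilde{\mathscr{M}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of the {\L}ojasiewicz--Simon inequality]{A short proof of the {\L}ojasiewicz--Simon gradient inequality for coupled Yang--Mills energy functions}
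\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the {\L}ojasiewicz--Simon gradient inequality of Feehan and Maridakis for the boson coupled Yang--Mills energy function, in every dimension $d\geq 2$ and for their full range of Sobolev exponents, including the borderline exponent $d/2$. The Coulomb gauge is obtained by a single minimization over the gauge orbit, and the critical pair need not be made smooth. The argument also covers the fermion coupled energy function when the spinor component of the gradient is measured in $L^2$. An example shows that this norm cannot be replaced by $W^{-1,p}$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the main theorem of the monograph \cite{FM} by Feehan and Maridakis. That theorem is a {\L}ojasiewicz--Simon gradient inequality on a $W^{1,p}$ neighborhood of a coupled Yang--Mills pair over a closed manifold of dimension $d$. It allows the \emph{borderline} exponent $p=d/2$, at which gauge transformations of class $W^{2,p}$ can be discontinuous and the Implicit Function Theorem does not produce a Coulomb gauge. We show that one can still reach Coulomb gauge by passing to a closest point on the gauge orbit, provided that distance is measured in a suitable norm.

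Section \ref{subsec:history} reviews earlier work. The gradient inequalities are stated in Section \ref{subsec:results}, and the gauge-fixing theorem on which they rest is stated in Section \ref{subsec:Coulomb}.

\subsection{Earlier work on the gradient inequality}
\label{subsec:history}
Simon \cite[Theorem 3]{Simon} carried the inequality of {\L}ojasiewicz \cite{Loj} over to infinite dimensions by Lyapunov--Schmidt reduction. For the pure Yang--Mills energy function, the inequality in Sobolev norms is due to R\r{a}de \cite[Proposition 7.2]{Rade} when $d=2,3$, and to Feehan \cite[Theorems 23.1 and 23.17]{Feehan_flow} in higher dimensions. Feehan and Maridakis \cite{FM} treated coupled energy functions and all $p\geq\max\{2,d/2\}$. The optimal exponent in the inequality has since been studied by Feehan \cite{Feehan_optimal} and by Amdeberhan and H\`a \cite{AH}.

The proof in \cite{FM} has three parts. A borderline slice theorem is established by Uhlenbeck's method of continuity \cite{Uhl}, using a priori estimates, a surjectivity lemma for perturbed Laplace operators, and weak compactness for connections. The critical pair is then shown to be gauge-equivalent to a smooth one. Finally, the energy is restricted to the slice and the abstract inequalities of \cite{FM_abstract} are applied, once for the $W^{-1,p}$ norm of the gradient and once for its $W^{-1,2}$ norm.

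Here the first part is replaced by one minimization and the second is not needed. The third is done once, directly from the inequality of {\L}ojasiewicz, without projecting onto a slice. We use no result from \cite{FM} or \cite{FM_abstract}.

\subsection{Gradient inequalities for coupled Yang--Mills energy functions}
\label{subsec:results}
Throughout, $(X,g)$ is a closed, smooth Riemannian manifold of dimension $d\geq2$, and $G$ is a compact Lie group with an $\Ad$-invariant inner product on its Lie algebra. We fix a smooth principal $G$-bundle $P$ over $X$, a smooth connection $A_1$ on $P$ that defines all Sobolev norms, and the Hermitian bundle $E=P\times_\varrho\EE$ associated with a finite-dimensional unitary representation $\varrho$. We also fix exponents obeying
\begin{equation}
\label{eq:pq}
\max\{2,d/2\}\leq p\leq q<\infty,\qquad q>d/2.
\end{equation}
Put $V:=\Lambda^1\otimes\ad P\oplus E$, and let $\sP:=(A_1,0)+W^{1,p}(X;V)$ be the affine space of $W^{1,p}$ pairs $x=(A,\Phi)$. For real $m,s\in C^\infty(X)$, the \emph{boson coupled Yang--Mills energy function} of Parker \cite{Parker} is
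\[
\sE(A,\Phi):=\frac12\int_X\left(|F_A|^2+|\nabla_A\Phi|^2-m|\Phi|^2-s|\Phi|^4\right)d\vol_g.
\]
Its gradient $\sM$ is defined by $(\sM(x),w)_{L^2}=\sE'(x)w$ for all $w\in W^{1,p}(X;V)$.

\begin{mainthm}[Gradient inequality for the boson coupled energy function]
\label{thm:boson}
The map $\sM:\sP\to W^{-1,p}(X;V)$ is real analytic. If $x_\infty=(A_\infty,\Phi_\infty)$ is a critical point of $\sE$ of class $W^{1,q}$, then there exist $Z>0$, $\sigma\in(0,1]$, and $\theta\in[1/2,1)$ such that every $x\in\sP$ with $\|x-x_\infty\|_{W^{1,p}}<\sigma$ obeys
\begin{equation}
\label{eq:LS}
\|\sM(x)\|_{W^{-1,2}}\geq Z|\sE(x)-\sE(x_\infty)|^\theta.
\end{equation}
\end{mainthm}

Since $W^{-1,p}\subset W^{-1,2}$ continuously, \eqref{eq:LS} also holds with the $W^{-1,p}$ norm after a change of $Z$. Theorem \ref{thm:boson} therefore contains the main theorem \cite[Theorem 4]{FM} together with \cite[Corollaries 5 and 7]{FM}. Those results require $x$ to be of class $W^{1,q}$, whereas $W^{1,p}$ suffices here.

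Now let $X$ carry a spin$^c$ structure with spinor bundle $W$ and a fixed smooth spin$^c$ connection, and let $D_A$ be the coupled Dirac operator on $W\otimes E$. With $W\otimes E$ in place of $E$ in the definitions of $V$ and $\sP$, the \emph{fermion coupled Yang--Mills energy function} is
\[
\sF(A,\Psi):=\frac12\int_X\left(|F_A|^2+\operatorname{Re}\langle\Psi,D_A\Psi\rangle-m|\Psi|^2\right)d\vol_g.
\]
Because $D_A$ has order one, the appropriate target spaces for the gradient are
\[
Y^r:=W^{-1,r}(X;\Lambda^1\otimes\ad P)\oplus L^r(X;W\otimes E).
\]

\begin{mainthm}[Gradient inequality for the fermion coupled energy function]
\label{thm:fermion}
Theorem \ref{thm:boson} holds for $\sF$, with $Y^p$ in place of $W^{-1,p}$ and $Y^2$ in place of $W^{-1,2}$.
\end{mainthm}

The fermion inequalities \cite[Theorem 6 and Corollary 8]{FM} are stated by analogy with the boson case. If they are read with a negative Sobolev norm on the spinor component, then they are false, as Example \ref{exmp:fermion} shows. Theorem \ref{thm:fermion} does imply the $L^2$ gradient inequality that is deduced from them in \cite{FM}.

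\subsection{Transformation to Coulomb gauge}
\label{subsec:Coulomb}
Let $\sG$ denote the group of gauge transformations of class $W^{2,p}$, continuous or not; see Section \ref{subsec:action}.

\begin{mainthm}[Coulomb gauge for pairs that are $W^{1,p}$ close to a reference pair]
\label{thm:Coulomb}
For every $W^{1,q}$ pair $x_0=(A_0,\Phi_0)$, there are $\zeta,N>0$ with the following property. If $x=(A,\Phi)\in\sP$ and $\|x-x_0\|_{W^{1,p}}<\zeta$, then some $u\in\sG$ obeys
\[
d_{A_0}^*(u(A)-A_0)=0\quad\text{and}\quad\|u(x)-x_0\|_{L^{2p}}\leq N\|x-x_0\|_{W^{1,p}}.
\]
\end{mainthm}

The slice theorems \cite[Theorems 14 and 16]{FM} also give $W^{2,q}$ regularity of $u$ and a $W^{1,p}$ estimate. We neither prove nor need those conclusions, because the Hessian of $\sE$ depends continuously on the pair in the $L^{2p}$ norm.

We find $u$ by minimizing
\begin{equation}
\label{eq:functional}
\|d_{A_0}^*(u(A)-A_0)\|_{L^p}+\eps\|u(x)-x_0\|_{L^{2p}}
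\end{equation}
over $\sG$, for a small fixed $\eps$. The second term keeps the minimizer near $x_0$. The first term vanishes at the minimizer, since a linearized Coulomb correction would otherwise lower it by more than it raises the second.

Two older ideas lie behind \eqref{eq:functional}. It is classical that the Coulomb condition is symmetric in the two connections and is the Euler--Lagrange equation for $L^2$ distance along an orbit \cite[Section 2.3.1]{DK}. Coulomb gauges are constructed by $L^2$ minimization in the work of Dell'Antonio and Zwanziger \cite{DZ}, H\'elein \cite[Chapter 4]{Helein}, and Schikorra \cite{Schikorra}. As Schikorra remarks, that method does not evidently give estimates beyond $L^2$, whereas we need at least $L^d$. Secondly, solving an equation by minimizing the norm of its residual plus a small multiple of a distance is familiar from proofs of surjectivity by Ekeland's variational principle \cite{Ekeland}. We have not seen these ideas combined as in \eqref{eq:functional}.

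\subsection{Outline of the article}
Section \ref{sec:Coulomb} proves Theorem \ref{thm:Coulomb}, and Section \ref{sec:boson} completes the proof of Theorem \ref{thm:boson}. Section \ref{sec:fermion}, which is not needed for the main theorem, contains the proof of Theorem \ref{thm:fermion} and the counterexample.

\subsection{Notation and conventions}
We abbreviate $\nabla=\nabla_{A_1}$, $\|\cdot\|_r=\|\cdot\|_{L^r}$, and $\|\cdot\|_{k,r}=\|\cdot\|_{W^{k,r}}$. We set $W^{-1,r}=(W^{1,r'})^*$, where $1/r+1/r'=1$, and write $(\cdot,\cdot)$ for the real $L^2$ pairing and its extensions. The symbol $\times$ denotes a fiberwise multilinear product with fixed smooth coefficients. A \emph{continuous polynomial} between Banach spaces is a finite sum of bounded multilinear maps evaluated on the diagonal; such a map is real analytic. Constants $C$ depend only on the fixed data and the reference or critical pair.

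Besides the Sobolev and Rellich theorems and elementary functional analysis, we use three standard results.
\begin{enumerate}
\item[(E)] Let $L$ be a formally self-adjoint elliptic differential operator of order $\ell$ on $X$ with smooth coefficients. For $k\in\ZZ$ and $1<r<\infty$, the operator $L:W^{k+\ell,r}\to W^{k,r}$ is Fredholm with index zero, and $\|w\|_{k+\ell,r}\leq C(\|Lw\|_{k,r}+\|w\|_{k,r})$. This is the usual consequence of the boundedness of a parametrix on these spaces \cite[Chapter 13, Sections 5 and 6]{Taylor}.
\item[(I)] A real analytic map of Banach spaces has a real analytic local inverse near any point where its derivative is invertible \cite[Corollary 4.37]{Zeidler}.
\item[({\L})] If $f$ is real analytic near $0\in\RR^n$, with $f(0)=0$ and $f'(0)=0$, then there are $C>0$ and $\theta\in[1/2,1)$ such that $|f|^\theta\leq C|f'|$ near $0$ \cite[Proposition 1, p.~92]{Loj}.
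\end{enumerate}

\section{Existence of Coulomb gauge transformations by minimization}
\label{sec:Coulomb}

\subsection{Sobolev multiplication and the action of gauge transformations}
\label{subsec:action}
The next lemma contains all the product estimates that we require.

\begin{lem}[Sobolev multiplication]
\label{lem:mult}
There is a continuous embedding $W^{1,p}\subset L^{2p}$, and
\begin{align}
\label{eq:mult1}
\|fh\|_r&\leq C\|f\|_{2p}\|h\|_{1,r}\qquad(1<r\leq p),\\
\label{eq:mult2}
\|fh\|_{1,p}&\leq C\|f\|_{1,q}\|h\|_{2,p}.
\end{align}
\end{lem}

\begin{proof}
Define $t$ by $1/t=1/r-1/(2p)$. Then $t<\infty$ and $1/t\geq1/r-1/d$, so $W^{1,r}\subset L^t$. H\"older's inequality gives \eqref{eq:mult1}, and the choice $r=p$ gives the embedding. Next, define $t$ by $1/t=1/p-1/q$. Either $t<\infty$ or $p=q>d/2$, so $W^{2,p}\subset L^t$. Now \eqref{eq:mult2} follows from \eqref{eq:mult1} and
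$\|\nabla(fh)\|_p\leq\|\nabla f\|_q\|h\|_t+\|f\|_{2p}\|\nabla h\|_{2p}$.
\end{proof}

Choose a faithful unitary representation of $G$ that contains $\EE$ as a summand. This realizes $\Ad P$ inside a bundle of matrices. We let $\sG$ be the set of $W^{2,p}$ sections of that bundle which lie in $\Ad P$ almost everywhere. For $x=(A,\Phi)$ with $A=A_1+\alpha$, put $u(x):=(u(A),u^{-1}\Phi)$, where
\begin{equation}
\label{eq:action}
u(A):=A_1+\beta,\qquad\beta:=u^{-1}\alpha u+u^{-1}\nabla u.
\end{equation}
Each $u\in\sG$ is pointwise unitary and has $\nabla u\in L^{2p}$. By the Leibniz rule and H\"older's inequality, $\sG$ is therefore a group acting on $\sP$, and for fixed $x$ a $W^{2,p}$ bound on $u$ gives a $W^{1,p}$ bound on $u(x)$. The Leibniz rule also gives the usual identities
\[
\sE(u(x))=\sE(x),\qquad u(x+w)=u(x)+u\cdot w,\qquad d_{u(A)}^*(u^{-1}au)=u^{-1}(d_A^*a)u,
\]
where $w=(a,\phi)\in W^{1,p}$ and $u\cdot w:=(u^{-1}au,u^{-1}\phi)$. In a local orthonormal frame, we have
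\begin{equation}
\label{eq:dstar}
d_{A+b}^*a=d_A^*a-\textstyle\sum_i[b_i,a_i].
\end{equation}

For the rest of this section, fix the $W^{1,q}$ pair $x_0=(A_0,\Phi_0)$. By \eqref{eq:mult2}, the infinitesimal action $d_{x_0}\xi:=(d_{A_0}\xi,-\xi\Phi_0)$ is a bounded operator from $W^{2,p}(X;\ad P)$ to $W^{1,p}(X;V)$.

\subsection{The linearized Coulomb equation}

\begin{lem}[Solvability for a Laplace operator with Sobolev coefficients]
\label{lem:Laplace}
There is a constant $C_0\geq1$ such that, for every $b\in W^{1,p}(X;\Lambda^1\otimes\ad P)$, the equation $d_{A_0}^*d_{A_0}\xi=d_{A_0}^*b$ has a solution $\xi\in W^{2,p}(X;\ad P)$ with $\|d_{x_0}\xi\|_{2p}\leq C_0\|d_{A_0}^*b\|_p$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mult} and \eqref{eq:dstar}, the operator $d_A^*d_A-\nabla^*\nabla:W^{2,p}\to L^p$ depends norm-continuously on $A\in A_1+W^{1,q}$. For smooth $A$ it has order one and so is compact. By density, it is compact for $A=A_0$. Thus $d_{A_0}^*d_{A_0}$ is Fredholm with index zero, by (E).

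Integration by parts shows that its kernel is $\Ker d_{A_0}$, and that its range and $d_{A_0}^*b$ are both $L^2$-orthogonal to this kernel. As the index is zero, the range is the whole orthogonal complement of the kernel in $L^p$. The Open Mapping Theorem yields a solution with $\|\xi\|_{2,p}\leq C\|d_{A_0}^*b\|_p$, and $\|d_{x_0}\xi\|_{2p}\leq C\|\xi\|_{2,p}$.
\end{proof}

\subsection{Closest points on a gauge orbit}
Let $\eps\in(0,1]$. For pairs $x,y\in\sP$ with connections $A,B$, define
\begin{equation}
\label{eq:delta}
\delta(x,y):=\|d_A^*(A-B)\|_p+\eps\|x-y\|_{2p}.
\end{equation}
Equation \eqref{eq:dstar} gives $d_A^*(A-B)=d_B^*(A-B)$, so $\delta$ is \emph{symmetric}. It is \emph{gauge-invariant}, in that $\delta(u(x),u(y))=\delta(x,y)$. For fixed $x$, it is a continuous norm of $x-y\in W^{1,p}$. By symmetry, $\delta$ is thus \emph{convex and Lipschitz in each variable separately}.

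\begin{lem}[Existence of a closest point]
\label{lem:min}
For every $x\in\sP$, the function $\delta(\cdot,x_0)$ attains its minimum on the $\sG$-orbit of $x$.
\end{lem}

\begin{proof}
Take a minimizing sequence $u_n(x)$, and define $\alpha$ and $\beta_n$ as in \eqref{eq:action}. Then $u_n(A)-A_0$ is bounded in $L^{2p}$ and $d_{A_0}^*(u_n(A)-A_0)$ is bounded in $L^p$. Hence $\beta_n$ is bounded in $L^{2p}$ and, by \eqref{eq:dstar}, $d_{A_1}^*\beta_n$ is bounded in $L^p$. From \eqref{eq:action} we obtain
\begin{align*}
\nabla u_n&=u_n\beta_n-\alpha u_n,\\
\nabla^*\nabla u_n&=u_nd_{A_1}^*\beta_n-(d_{A_1}^*\alpha)u_n+\nabla u_n\times\beta_n+\alpha\times\nabla u_n.
\end{align*}
The first identity bounds $\nabla u_n$ in $L^{2p}$, and the second then bounds $\nabla^*\nabla u_n$ in $L^p$. By (E), the sequence $u_n$ is bounded in $W^{2,p}$.

Pass to a subsequence for which $u_n\rightharpoonup u$ in $W^{2,p}$ and $(u_n,\nabla u_n)\to(u,\nabla u)$ almost everywhere. Then $u\in\sG$. The pairs $u_n(x)$ are bounded in $W^{1,p}$ and converge almost everywhere to $u(x)$, so they converge weakly to $u(x)$. The convex continuous function $\delta(\cdot,x_0)$ is weakly lower semicontinuous, and so $u(x)$ is a minimizer.
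\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:Coulomb}}

\begin{proof}[Proof of Theorem \ref{thm:Coulomb}]
By \eqref{eq:dstar}, there is a constant $C_1$ such that
\[
\|d_{A_0+b}^*a-d_{A_0}^*a\|_p\leq C_1\|b\|_{2p}\|a\|_{2p}.
\]
Fix $\eps:=1/(2C_0(C_1+1))$. Choose $N_0$ so that $\delta(x,x_0)\leq N_0\|x-x_0\|_{1,p}$ for all $x\in\sP$, and put $\zeta:=\eps^2/N_0$ and $N:=N_0/\eps$.

Suppose $\|x-x_0\|_{1,p}<\zeta$, and let $y=u(x)$ be a minimizer given by Lemma \ref{lem:min}. Since $\eps\|y-x_0\|_{2p}\leq\delta(y,x_0)\leq\delta(x,x_0)$, we have
\begin{equation}
\label{eq:small}
\|y-x_0\|_{2p}\leq N\|x-x_0\|_{1,p}<\eps.
\end{equation}
Write $B:=u(A)=A_0+b$ and $f:=d_{A_0}^*b=d_B^*b$. It remains to prove that $f=0$.

We first show that $x_0$ is a closest point to $y$ on the tangent plane to the orbit of $x_0$:
\begin{equation}
\label{eq:tangent}
\delta(y,x_0)\leq\delta(y,x_0+d_{x_0}\xi)\qquad\text{for all }\xi\in W^{2,p}(X;\ad P).
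\end{equation}
By density, we may assume that $\xi$ is smooth. Then $e^{t\xi}(x_0)=x_0+t\,d_{x_0}\xi+O(t^2)$ in $W^{1,p}$. By gauge invariance and minimality, the convex function $h(t):=\delta(y,x_0+t\,d_{x_0}\xi)$ obeys
\[
h(t)=\delta(y,e^{t\xi}(x_0))+O(t^2)=\delta(e^{-t\xi}(y),x_0)+O(t^2)\geq h(0)-O(t^2).
\]
Therefore $h(1)-h(0)\geq(h(t)-h(0))/t\geq-O(t)$ as $t\downarrow0$, which proves \eqref{eq:tangent}.

By \eqref{eq:delta} and the triangle inequality, \eqref{eq:tangent} implies
\[
\|f\|_p\leq\|f-d_B^*d_{A_0}\xi\|_p+\eps\|d_{x_0}\xi\|_{2p}.
\]
Take for $\xi$ the solution of $d_{A_0}^*d_{A_0}\xi=f$ from Lemma \ref{lem:Laplace}. As $\|b\|_{2p}<\eps$ by \eqref{eq:small}, we find that
\[
\|f\|_p\leq(C_1\|b\|_{2p}+\eps)\|d_{x_0}\xi\|_{2p}\leq\eps(C_1+1)C_0\|f\|_p=\tfrac12\|f\|_p.
\]
Hence $f=0$.
\end{proof}

\section{Gradient inequality for the boson coupled energy function}
\label{sec:boson}

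Rather than restrict $\sE$ to a slice, we add the customary gauge-fixing term. For $v=(a,\phi)\in W^{1,p}(X;V)$, put
\[
\tE(v):=\sE(x_\infty+v)-\sE(x_\infty)+\tfrac12\|d_{A_\infty}^*a\|_2^2,
\]
and let $\tM$ be the gradient of $\tE$. Then $\tE(0)=0$ and $\tM(0)=0$. At $v=0$, the Hessian of $\tE$ is the analogue of the augmented Hessian operator in \cite{Rade,FM}.

\subsection{Analyticity of the gradient map and Fredholm property of the Hessian}

\begin{lem}[Gradient map and Hessian operator]
\label{lem:Hessian}
The function $\tE$ is a continuous polynomial on $W^{1,p}$, and $\sM$ and $\tM$ are continuous polynomials with values in $W^{-1,p}$. For $r\in\{2,p\}$, the Hessian $\tE''(v)$ is represented by a Fredholm operator $H(v):W^{1,r}\to W^{-1,r}$ with index zero. The map $v\mapsto H(v)\in\sL(W^{1,r},W^{-1,r})$ is continuous with respect to the $L^{2p}$ norm of $v$.
\end{lem}

\begin{proof}
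Write $x=x_1+z$, where $x_1:=(A_1,0)$ and $z=(\alpha,\Phi)$. Expanding $F_A$ and $\nabla_A\Phi$, and using $(F_{A_1},d_{A_1}\alpha)=(d_{A_1}^*F_{A_1},\alpha)$, we obtain
\begin{equation}
\label{eq:structure}
\sE(x)=\tfrac12\|d_{A_1}\alpha\|_2^2+\tfrac12\|\nabla\Phi\|_2^2+\int_X\big(\nabla z\times z\times z+Q(z)\big)\,d\vol_g,
\end{equation}
where $Q$ is a fiberwise polynomial of degree at most four with smooth coefficients. Since $W^{1,p}\subset W^{1,2}\cap L^4$, both $\sE$ and $\tE$ are continuous polynomials.

Differentiate \eqref{eq:structure} in the directions $w$ and $h$, and integrate the terms $\nabla z\times w\times h$ by parts. The result is $\sE''(x)(w,h)=(L_0w,h)+R_z(w,h)$, where $L_0:=d_{A_1}^*d_{A_1}\oplus\nabla^*\nabla$ and $R_z(w,h)$ is a finite sum of integrals of
\begin{equation}
\label{eq:terms}
z\times w\times\nabla h,\quad z\times\nabla w\times h,\quad z\times z\times w\times h,\quad z\times w\times h,\quad w\times h.
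\end{equation}
We have $1<r'\leq r\leq p$, so \eqref{eq:mult1} applies to both $r$ and $r'$. By H\"older's inequality, a term in \eqref{eq:terms} with $j$ factors of $z$ has integral bounded by $C\|z\|_{2p}^j\|w\|_{1,r}\|h\|_{1,r'}$, and the same estimate holds with distinct factors. Thus $z\mapsto R_z$ is a continuous polynomial from $L^{2p}$ to $\sL(W^{1,r},W^{-1,r})$. For smooth $z$, the operator $R_z$ has order at most one and so is compact. By density, $R_z$ is compact for every $z\in L^{2p}$.

Set $z_\infty:=x_\infty-x_1$. By \eqref{eq:dstar}, the Hessian of the gauge-fixing term is $d_{A_1}d_{A_1}^*\oplus0$ plus terms of the form \eqref{eq:terms} with $z=z_\infty$. Consequently,
\[
H(v)=(d_{A_1}^*d_{A_1}+d_{A_1}d_{A_1}^*)\oplus\nabla^*\nabla+R_{z_\infty+v}+R',
\]
where $R'$ is compact and independent of $v$. The assertions about $H$ follow from (E). Finally, $\sM(x_1)$ is smooth, and the formulas
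\[
\sM(x_1+z)=\sM(x_1)+\int_0^1(L_0+R_{tz})z\,dt,\qquad\tM(v)=\int_0^1H(tv)v\,dt
\]
exhibit $\sM$ and $\tM$ as continuous polynomials with values in $W^{-1,p}$.
\end{proof}

\subsection{Gradient inequality for the augmented energy function}
The following argument is Simon's reduction \cite{Simon}, with the inverse constructed in $W^{1,p}$ and the estimates made in $W^{1,2}$. The use of two pairs of norms is taken from Huang \cite[Theorem 2.4.2]{Huang} and from Feehan and Maridakis \cite[Theorem 3]{FM_abstract}.

\begin{prop}[Gradient inequality on an $L^{2p}$ neighborhood]
\label{prop:reduction}
There are $\rho,C>0$ and $\theta\in[1/2,1)$ such that every $v\in W^{1,p}$ with $\|v\|_{2p}<\rho$ obeys
\[
|\tE(v)|\leq C(\mu^2+\mu^{1/\theta}),\qquad\text{where }\mu:=\|\tM(v)\|_{-1,2}.
\]
\end{prop}

\begin{proof}
Let $K$ be the finite-dimensional kernel of $H(0)$ in $W^{1,p}$, let $\Pi$ be the $L^2$-orthogonal projection onto $K$, and put $L:=H(0)+\Pi$. Suppose $Lw=0$ with $w\in W^{1,p}$. Pairing with $\Pi w$ and using the symmetry of $H(0)$ gives $\Pi w=0$. Then $w\in K$, and so $w=0$. Having index zero, $L:W^{1,p}\to W^{-1,p}$ is an isomorphism. The operator $L:W^{1,2}\to W^{-1,2}$ also has index zero, and its range contains the dense subspace $W^{-1,p}$. Hence it too is an isomorphism.

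Apply (I) to $\tM+\Pi:W^{1,p}\to W^{-1,p}$. We obtain a real analytic map $\psi$ from a neighborhood of $0\in K$ to $W^{1,p}$ such that $\psi(0)=0$ and
\[
\tM(\psi(k))+\Pi\psi(k)=k.
\]
The function $f:=\tE\circ\psi$ is real analytic, with $f(0)=0$ and $f'(0)=0$. Let $\theta$ be the exponent given by ({\L}).

For $\rho$ small and $\|v\|_{2p}<\rho$, set $k:=\Pi v$, $w:=\psi(k)$, and $v_t:=w+t(v-w)$. Then $\|v_t\|_{2p}\leq C\rho$ for $t\in[0,1]$, and
\[
\tM(v)=(\tM+\Pi)(v)-(\tM+\Pi)(w)=\left(\int_0^1(H(v_t)+\Pi)\,dt\right)(v-w).
\]
By Lemma \ref{lem:Hessian}, the operators $H(v_t)+\Pi$ converge uniformly to the isomorphism $L$ in $\sL(W^{1,2},W^{-1,2})$ as $\rho\to0$. For small $\rho$ it follows that $\|v-w\|_{1,2}\leq C\mu$, and hence that
\[
\|\tM(v_t)\|_{-1,2}\leq\mu+C\|v-w\|_{1,2}\leq C\mu\qquad(0\leq t\leq1).
\]
This gives the two estimates
\begin{align*}
|\tE(v)-f(k)|&=\left|\int_0^1(\tM(v_t),v-w)\,dt\right|\leq C\mu^2,\\
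|f(k)|^\theta&\leq C|f'(k)|\leq C\|\tM(w)\|_{-1,2}\leq C\mu,
\end{align*}
where the second line uses ({\L}), the Chain Rule, and the boundedness of $\psi'$ near $0$. Together they prove the proposition.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:boson}}

\begin{proof}[Proof of Theorem \ref{thm:boson}]
Analyticity of $\sM$ is part of Lemma \ref{lem:Hessian}. Take $\zeta$ and $N$ from Theorem \ref{thm:Coulomb} with $x_0=x_\infty$. Choose $\sigma\leq\min\{1,\zeta,\rho/N\}$ so small that $|\sE(x)-\sE(x_\infty)|\leq1$ whenever $\|x-x_\infty\|_{1,p}<\sigma$.

For such $x$, let $u$ be given by Theorem \ref{thm:Coulomb}, and put $v:=u(x)-x_\infty$, so that $\|v\|_{2p}<\rho$. The gauge-fixing term and its differential vanish at $v$. Therefore
\[
\tE(v)=\sE(x)-\sE(x_\infty)\quad\text{and}\quad\tM(v)=\sM(u(x)).
\]
With $\mu:=\|\sM(u(x))\|_{-1,2}$, Proposition \ref{prop:reduction} and the bound $1/\theta\leq2$ give
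\begin{equation}
\label{eq:almost}
|\sE(x)-\sE(x_\infty)|\leq\min\{1,C(\mu^2+\mu^{1/\theta})\}\leq C\mu^{1/\theta}.
\end{equation}

The forms $\alpha$ and $\beta$ in \eqref{eq:action} are bounded in $L^{2p}$ independently of $x$, and hence so is $\nabla u=u\beta-\alpha u$. By \eqref{eq:mult1} with $r=2$, we get $\|u^{-1}\cdot w\|_{1,2}\leq C\|w\|_{1,2}$. Gauge invariance of $\sE$ now yields, for all $w\in W^{1,p}$,
\[
|(\sM(u(x)),w)|=|(\sM(x),u^{-1}\cdot w)|\leq C\|\sM(x)\|_{-1,2}\|w\|_{1,2}.
\]
Thus $\mu\leq C\|\sM(x)\|_{-1,2}$, and \eqref{eq:LS} follows from \eqref{eq:almost}.
\end{proof}

\begin{rmk}[Other potentials]
Only gauge invariance and \eqref{eq:structure} were used about $\sE$. One may therefore replace $-m|\Phi|^2-s|\Phi|^4$ by any gauge-invariant polynomial in $\Phi$ of degree at most four with smooth coefficients. After rescaling $\Phi$, this includes the Yang--Mills--Higgs energy function of \cite[Theorem 9]{FM}. The choice $\EE=0$ gives the pure Yang--Mills energy function.
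\end{rmk}

\section{Gradient inequality for the fermion coupled energy function}
\label{sec:fermion}

\begin{proof}[Proof of Theorem \ref{thm:fermion}]
Section \ref{sec:Coulomb} applies unchanged to pairs $(A,\Psi)$, with $\sG$ acting on the second factor of $W\otimes E$. Define $\tE$, $\tM$, and $H$ using $\sF$ in place of $\sE$.

Since $D_A\Psi=D_{A_1}\Psi+\alpha\times\Psi$, the operator $H(v)$ is now the sum of
\[
(d_{A_1}^*d_{A_1}+d_{A_1}d_{A_1}^*)\oplus D_{A_1},
\]
of operators of type \eqref{eq:terms} that map one-forms to one-forms, and of multiplication operators $w\mapsto z\times w$ and $w\mapsto-mw$ on the relevant components. By (E), the displayed operator is Fredholm with index zero from $W^{1,r}$ to $Y^r$. The operators of type \eqref{eq:terms} were treated in Lemma \ref{lem:Hessian}. By \eqref{eq:mult1}, the multiplication operators map $W^{1,r}$ into $L^r\subset Y^r$ and depend continuously on $z\in L^{2p}$. They are compact for smooth $z$, and hence for all $z$. Integrating the Hessian as before, we conclude that Lemma \ref{lem:Hessian} holds with $Y^r$ in place of $W^{-1,r}$.

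The proof of Proposition \ref{prop:reduction} uses only that lemma and the continuous inclusions $W^{1,p}\subset Y^p\subset Y^2\subset W^{-1,2}$, of which the middle one is dense. So the proposition holds with $\mu=\|\tM(v)\|_{Y^2}$. Lastly, $u$ preserves the $L^2$ norm of the spinor component. The final step in the proof of Theorem \ref{thm:boson} thus gives $\|\sM(u(x))\|_{Y^2}\leq C\|\sM(x)\|_{Y^2}$, and the theorem follows from \eqref{eq:almost}.
\end{proof}

\begin{exmp}[Failure for a negative Sobolev norm on spinors]
\label{exmp:fermion}
Let $X=\RR^d/\ZZ^d$ be flat, with trivial bundles $P$ and $W$ and product connections. Take $\EE\neq0$, $m=0$, and the critical pair $x_\infty=(A_1,0)$. Let $t$ be the first coordinate on $X$, and let $c$ denote Clifford multiplication. As $(ic(dt))^2=1$, there is a constant unit section $\eta$ of $W\otimes E$ with $ic(dt)\eta=\pm\eta$. For $\tau>0$ and integers $n\geq1$, put
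\[
\Psi_n:=\tau n^{-1}e^{2\pi int}\eta,\qquad x_n:=(A_1,\Psi_n).
\]
Then $\|x_n-x_\infty\|_{1,p}\leq C\tau$, so for small $\tau$ all the $x_n$ lie in any prescribed neighborhood of $x_\infty$. Because $D_{A_1}\Psi_n=\pm2\pi n\Psi_n$, we have $|\sF(x_n)-\sF(x_\infty)|=\pi\tau^2/n$. On the other hand, $\sM(x_n)=(\Psi_n\times\Psi_n,D_{A_1}\Psi_n)$, whence
\[
\|\sM(x_n)\|_{-1,p}\leq C\big(\|\Psi_n\|_{2p}^2+\|\Psi_n\|_p\big)=O(1/n).
\]
So an inequality $\|\sM(x_n)\|_{-1,p}\geq Z|\sF(x_n)-\sF(x_\infty)|^\theta$ with $Z>0$ and $\theta<1$ fails for all large $n$. The same is then true for the $W^{-1,2}$ norm.
\end{exmp}

\end{document}
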